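\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\tr}{\mathbf{t}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Extremal loop weight modules of level zero]{Extremal loop weight modules of level zero for quantum toroidal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\ell$-weights of all level $0$ extremal loop weight modules over the quantum toroidal algebra of a simple Lie algebra of rank at least two. They are the products of certain basic monomials. Up to a shift of the spectral parameter there are two, three or four basic monomials, depending on the type, and each of them belongs to a unique irreducible module. We also determine which of Kashiwara's modules $V(\varpi_i)$ extend to the quantum toroidal algebra. The obstruction comes from the affine braid group acting on monomials. The modules are constructed by successive specializations of the Drinfeld coproduct.
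\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\g$ be a complex simple Lie algebra of rank $n\geq 2$. To every integral weight $\lambda$ of $\hat\g$, Kashiwara \cite{K1} attached a non-zero integrable $\U_q(\hat\g)$-module $V(\lambda)$ generated by an extremal vector. Hernandez \cite{H3} proposed an analogue for the quantum toroidal algebra $\U_q(\g^{tor})$. His extremal loop weight modules are generated by an $\ell$-weight vector which is extremal for the horizontal quantum affine subalgebra. At non-zero level they are $\ell$-highest or $\ell$-lowest weight modules, and the possible $\ell$-weights are given by Drinfeld polynomials \cite{H1}. The question is what happens at level $0$.

The first level $0$ example, for $sl_4$, is in \cite{H3}. Mansuy \cite{M1} used monomial crystals to construct modules of weight $\varpi_1$, $\varpi_{r+1}$ and $\varpi_n$ in type $A_n$ with $n=2r+1$, and one of weight $2\varpi_1$ in type $A_3$. The first of these is the vector representation of Feigin, Jimbo, Miwa and Mukhin \cite{FJMM}, which exists for all $n$. In \cite{M2}, Mansuy added generic tensor products of vector representations and an example in type $D_4$. He also showed that his tensor product of a highest and a lowest fundamental module can give the weight $\varpi_i$ only for $i=1$, $n$ or $\frac{n+1}{2}$. Laurie \cite{La1} constructed vector representations in types $A$, $D$, $E_6$ and $E_7$, and he reports in \cite{La2} that none was known in the other types. Recently Freitas and Mukhin \cite{FrM} classified the irreducible thin locally finite modules in type $A$. They assume that the second deformation parameter is generic, which excludes the algebra of \cite{M1}.

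In this paper we solve the existence problem for all $\ell$-weights and in all types. We number the simple roots as in Bourbaki. A weight $\lambda$ is called \emph{basic} if it appears in the following table of triples $(\lambda;p,\kappa)$.
$$
\begin{array}{l|l}
A_{n},\ n=2r+1 & (\varpi_1;n+1,1),\ (\varpi_n;n+1,1),\ (\varpi_{r+1};2,r+1)\\
A_{n},\ n=2r & (\varpi_1;n+1,1),\ (\varpi_n;n+1,1),\ (\varpi_r+\varpi_{r+1};1,r)\\
B_n,\ n\geq3 & (\varpi_1;4n-6,4),\ (\varpi_n;8,2n-3),\\
 & (\varpi_{n-2}+\varpi_{n-1};2,\max(2,2n-6))\\
C_n,\ n\geq2 & (\varpi_1;2n+4,1),\ (\varpi_n;2,n+2)\\
D_n,\ n\geq4 & (\varpi_1;2n-4,2),\ (\varpi_{n-1};4,n-2),\ (\varpi_n;4,n-2),\\
 & (\varpi_{n-2};2,n-3)\\
E_6 & (\varpi_1;6,4),\ (\varpi_2;4,1),\ (\varpi_6;6,4),\ (\varpi_4;2,2)\\
E_7 & (\varpi_1;6,1),\ (\varpi_2;4,4),\ (\varpi_7;8,6),\ (\varpi_4;2,3)\\
E_8 & (\varpi_1;6,7),\ (\varpi_2;4,6),\ (\varpi_8;10,1),\ (\varpi_4;2,5)\\
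F_4 & (\varpi_1;6,2),\ (\varpi_4;10,6),\ (\varpi_1+\varpi_2;2,2)\\
G_2 & (\varpi_1;10,4),\ (\varpi_2;4,3)
\end{array}
$$
Let $\theta$ be the highest root and put $\nu=\lambda(\theta^\vee)$. The \emph{basic monomials} are
$$
m_{\lambda,a}=\prod_{i=1}^n Y_{i,a}^{\lambda(h_i)}\ \prod_{j=0}^{\nu-1}Y_{0,aq^{\kappa+jp}}^{-1}\qquad(\lambda\text{ basic},\ a\in\CC^*).
$$
For example $m_{\theta,1}$ is $Y_{1,1}Y_{2,1}Y_{0,q}^{-1}Y_{0,q^2}^{-1}$ in type $A_2$ and $Y_{8,1}Y_{0,q}^{-1}Y_{0,q^{11}}^{-1}$ in type $E_8$.

An extremal generator can be replaced by any of its Weyl group conjugates, so we may assume that its weight is dominant for $\g$.

\begin{thm}\label{main}
Let $m$ be a monomial whose weight has level $0$ and is dominant for $\g$. The following are equivalent:
\begin{enumerate}
\item[(i)] there is an extremal loop weight module of $\ell$-weight $m$,
\item[(ii)] there is an irreducible extremal loop weight module of $\ell$-weight $m$,
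\item[(iii)] $m$ is a product of basic monomials.
\end{enumerate}
\end{thm}

There is no condition on the spectral parameters in (iii). The weights which occur are thus exactly the sums of basic weights. In type $A_n$, no construction can give the weight $\varpi_i$ unless $i\in\{1,n,\frac{n+1}{2}\}$, so the modules sought in \cite[Remark 5.1]{M1} do not exist. For even $n$ there is an additional family, of weight $\varpi_r+\varpi_{r+1}$.

For a basic monomial, the irreducible module is unique (Theorem \ref{thmbasic}). The action of $\U_q(\hat\g)$ on $V(\varpi_i)$ extends to $\U_q(\g^{tor})$ if and only if $\varpi_i$ is basic and $\varpi_i(\theta^\vee)=1$ (Theorem \ref{thmext}). In type $A_{2r+1}$ these extensions are the modules of \cite[Theorem 4.1]{M1}.

We now explain the method. The $\ell$-weights of the conjugates of an extremal vector are computed by the braid group action of \cite{BP,C}, and they must satisfy a positivity condition. We find the spectrum of the translation part of the affine braid group. Positivity then forces $m$ to be a product of eigenvectors, and the eigenvectors it allows are the basic monomials.

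For the converse we follow \cite{K1,M2} in tensoring a highest weight module with lowest weight modules, and we use the deformed Drinfeld coproduct of Hernandez \cite{H1,H2}. We introduce the factors $Y_{0,b}^{-1}$ one at a time, in an order which avoids the poles. This gives a vector satisfying the extremality relations indexed by the finite Weyl group. A uniqueness lemma then shows that the module is isomorphic to its own spectral shift by $q^p$, and the remaining relations follow. One more specialization gives the products.

Section 2 fixes the notation. The necessity of (iii) is proved in Section 3. The basic modules are constructed and studied in Section 4, and products are treated in Section 5. Section 6 lists some questions left open.

\section{Background}

\subsection{Cartan matrix}
Set $I_0=\{1,\dots,n\}$ and $I=I_0\cup\{0\}$. Let $C_{ij}=\alpha_j(h_i)$ be the untwisted affine Cartan matrix of $\g$, and let $d_i$ be the smallest positive integers for which $(d_iC_{ij})$ is symmetric. In the simply-laced types all roots are called long.

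Weights are taken modulo $\delta$. A weight $\mu$ of level $0$ is then a weight of $\g$, with $\mu(h_0)=-\mu(\theta^\vee)$. We denote by $W_0\subset W$ the finite and affine Weyl groups, and by $w_0$ the longest element of $W_0$. The number $q\in\CC^*$ is not a root of unity, $q_i=q^{d_i}$, and $[k]_q=(q^k-q^{-k})/(q-q^{-1})$.

\subsection{Quantum toroidal algebra}
Let $\U=\U_q(\g^{tor})$ be the quantum toroidal algebra without central charge and derivation element \cite{H1}. It has generators $x^\pm_{i,r}$, $k_i^{\pm1}$, $h_{i,s}$ ($i\in I$, $r\in\ZZ$, $s\neq0$). The $k_i^{\pm1}$ and $h_{i,s}$ generate a commutative subalgebra $\U^0$. With
$$\phi_i^\pm(z)=\sum_r\phi^\pm_{i,r}z^r=k_i^{\pm1}\exp\Big(\pm(q_i-q_i^{-1})\sum_{s>0}h_{i,\pm s}z^{\pm s}\Big),$$
we have $k_ix^\pm_{j,r}k_i^{-1}=q_i^{\pm C_{ij}}x^\pm_{j,r}$ and
$$
[h_{i,s},x^\pm_{j,r}]=\pm\frac{[sC_{ij}]_{q_i}}{s}x^\pm_{j,r+s},\qquad
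[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}}.
$$
The remaining relations lie in the subalgebras $\U^\pm$ generated by the $x^\pm_{i,r}$. We have $\U=\U^+\U^0\U^-=\U^-\U^0\U^+$.

We write $e_i=x^+_{i,0}$ and $f_i=x^-_{i,0}$. With the $k_i^{\pm1}$ they generate the horizontal subalgebra $\U^h$. For $J\subset I$, let $\U_J$ be the subalgebra generated by the whole of $\U^0$ and the $x^\pm_{j,r}$ with $j\in J$. We put $\U_i=\U_{\{i\}}$ and $\U^v=\U_{I_0}$.

\subsection{Monomials}
From now on we write monomials in the $Y_{i,a}^{\pm1}$ additively. Let $R=\ZZ[\CC^*]$ be the group ring, with basis $([a])$, and put $t=[q]$ and $t_i=t^{d_i}$. For $f\in R$, we write $f\geq0$ if all its coefficients are non-negative. We denote by $|f|$ the sum of its coefficients and by $f^+$ the sum of its positive terms.

A monomial $m=\prod Y_{i,a}^{u_{i,a}}$ is identified with
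$$\sum_{i\in I}P_i(m)Y_i\in R^I,\qquad P_i(m)=\sum_a u_{i,a}[a].$$
Its weight takes the value $|P_i(m)|$ on $h_i$. The monomial $A_{i,a}$ of \cite{FR} is $[a]A_i$, and $m_{\lambda,a}$ is $[a]m_\lambda$, where
$$
A_i=(t_i+t_i^{-1})Y_i+\sum_{j\neq i}[C_{ji}]_tY_j,\qquad
m_\lambda=\sum_{i\in I_0}\lambda(h_i)Y_i-\sum_{j=0}^{\nu-1}t^{\kappa+jp}\,Y_0 .
$$
The determinant of $(P_j(A_i))$ has leading term $\prod t_i$. So the $A_i$ are linearly independent over $R$.

\subsection{Locally finite modules}
A $\U$-module $V$ is \emph{locally finite} if it is a sum of integral weight spaces and $\dim\U_Jx<\infty$ for all $x\in V$ and $J\subsetneq I$. Then $V=\bigoplus_mV_m$, where $V_m$ is the generalized eigenspace on which $\phi_i^\pm(z)$ has as eigenvalue the expansion of
\begin{equation}\label{eigen}
\prod_a\Big(q_i\frac{\zeta-aq_i^{-1}}{\zeta-aq_i}\Big)^{u_{i,a}},\qquad \zeta=z^{-1}
\end{equation}
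(see \cite{FR,H1}). An \emph{$\ell$-weight vector} is a common eigenvector of $\U^0$. If all $P_i(m)\geq0$, the irreducible $\ell$-highest weight module $V(m)$ is locally finite \cite{H1}.

Twisting by $x^\pm_{i,r}\mapsto a^rx^\pm_{i,r}$ multiplies all $\ell$-weights by $[a]$. We call this the \emph{shift by $a$}. The involution $x^\pm_{i,r}\mapsto x^\mp_{i,-r}$, $\phi_i^\pm(z)\mapsto\phi_i^\mp(z^{-1})$ replaces $[a]Y_i$ by $-[a^{-1}]Y_i$. So each statement below has a \emph{mirror} version.

For $g=\sum g_r\zeta^r\in\CC[\zeta^{\pm1}]$ put $x_i^\pm[g]=\sum g_rx^\pm_{i,r}$. Define $R$-linear operators on monomials by
$$T_i^{\pm1}m=m-t_i^{\pm1}P_i(m)A_i .$$
We use two standard facts on finite-dimensional $\U_i$-modules.

\begin{enumerate}
\item[(L1)] For $x\in V_m$, the map $g\mapsto x_i^\pm[g]x$ factors through a finite-dimensional quotient ring of $\CC[\zeta^{\pm1}]$. It sends the local factor at $\zeta=a$ into $V_{m\pm[a]A_i}$.
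\item[(L2)] Let $v$ be an $\ell$-weight vector of $\ell$-weight $m$ with $e_iv=0$. Then $x^+_{i,r}v=0$ for all $r$, and $P_i(m)\geq0$. We have $x_i^-[g]v=0$ when $g$ is divisible by $\prod_a(\zeta-aq_i)^{u_{i,a}}$. The $\ell$-weights of $\U_iv$ have the form $m-NA_i$ with $0\leq N\leq t_iP_i(m)$. The lowest weight space of $\U_iv$ is a line, of $\ell$-weight $T_im$.
\end{enumerate}
For (L1) see \cite[Section 3]{Y}, where the proof uses only the relations between $\U^0$ and the $x^\pm_{i,r}$. Fact (L2) is the description of the highest weight modules of quantum affine $sl_2$ as quotients of Weyl modules \cite{CP1,CP3}. Its mirror version involves $T_i^{-1}$.

The \emph{support} of $x_i^\pm$ at $x$ is the finite set of points $a$ whose local factor has non-zero image in (L1). The vector $x_i^\pm[g]x$ makes sense for any rational function $g$ regular on this support.

\subsection{Extremal loop weight modules}
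A vector $v$ of weight $\mu$ is \emph{$i$-extremal} if $e_iv=0$ or $f_iv=0$. One then puts $S_iv=f_i^{(\mu(h_i))}v$ or $S_iv=e_i^{(-\mu(h_i))}v$ respectively. It is \emph{extremal} if every $S_{i_1}\cdots S_{i_r}v$ is $i$-extremal for all $i\in I$ \cite{K1}.

\begin{defi}[\cite{H3,M1}]
An extremal loop weight module of $\ell$-weight $m$ is a locally finite $\U$-module generated by an extremal $\ell$-weight vector of $\ell$-weight $m$.
\end{defi}

If a locally finite module $V$ is generated by a vector of $\ell$-weight $m$, its $\ell$-weights can be written uniquely as $m-\sum_iN_iA_i$ with $N_i\in R$. We call $N_0$ the \emph{profile} of this $\ell$-weight relative to $m$. The sum $V[N]$ of the $\ell$-weight spaces of profile $N$ is a $\U^v$-module.

\begin{rem}
The grading of $V$ by $|N|$ defines an action of the derivation element, so nothing is lost by omitting it. Note also that the generator is required to be an eigenvector of $\U^0$. The definition in \cite{M2} only asks that it lie in $V_m$. The two agree when $\dim V_m=1$, and we do not consider the weaker condition.
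\end{rem}

\subsection{Drinfeld coproduct}\label{coprod}
Let $K=\CC(u)$ and let $\OO\subset K$ be the ring of functions regular at $u=1$. Put $x_i^\pm(z)=\sum x^\pm_{i,r}z^r$. Since $C_{ij}C_{ji}\leq3$ for $i\neq j$, the formulas
\begin{gather*}
x_i^+(z)\mapsto x_i^+(z)\otimes1+\phi_i^-(z)\otimes x_i^+(uz),\\
x_i^-(z)\mapsto x_i^-(z)\otimes\phi_i^+(uz)+1\otimes x_i^-(uz),\qquad
\phi_i^\pm(z)\mapsto\phi_i^\pm(z)\otimes\phi_i^\pm(uz)
\end{gather*}
define an algebra morphism $\U\to(\U\otimes\U)((u))$, which can be iterated (\cite{H1,H2}, see also \cite[Section 3.2]{H3}).

Let $V_1,\dots,V_k$ be locally finite. By (L1) the series in $u$ which appear are rational, so $\U$ acts on
$$\VV=K\otimes V_1\otimes\dots\otimes V_k .$$
Here the factor $V_s$ is shifted by $u^{s-1}$. If all factors of a pure tensor except the $s$-th are $\ell$-weight vectors, the $s$-th term of $x_i^\pm[g]$ acts on the $s$-th factor as $x_i^\pm[g\psi]$. The function $\psi$ is a product of shifted eigenvalues \eqref{eigen} of other factors.

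\begin{lem}\label{spec}
For $x\in\VV$ and $J\subsetneq I$, the $\OO$-module $\OO\U_Jx$ is finitely generated. Hence $\Lambda/(u-1)\Lambda$ is locally finite for any $\OO\U$-submodule $\Lambda$ of $\VV$.
\end{lem}

\begin{proof}
The algebra $\U^0$ preserves $\OO\otimes V_1\otimes\dots\otimes V_k$, so $\OO\U^0x$ is finitely generated. The supports of the $x_i^\pm$ consist of units of $\OO$, so $\sum_r\OO x^\pm_{i,r}x$ is finitely generated too. As $K\U_Jx$ has finitely many weights, we conclude by the triangular decomposition of $\U_J$.
\end{proof}

\section{Study of the $\ell$-weights of extremal vectors}

The aim of this section is the implication (i) $\Rightarrow$ (iii) of Theorem \ref{main}.

\begin{thm}\label{nec}
Let $v$ be an extremal $\ell$-weight vector of a locally finite module, whose weight has level $0$ and is dominant for $\g$. Then its $\ell$-weight is a sum of basic monomials.
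\end{thm}

We first obtain a positivity condition. We then compute the spectrum of the translations and apply positivity. Finally we identify the eigenvectors which remain.

\subsection{Braid group action}
We have $(T_i-1)(T_i+t_i^2)=0$, and the $T_i$ satisfy the braid relations. The latter is known in finite type \cite{BP,C}. It follows here because $\QQ(t)^I$ is the direct sum of $\ker P_i\cap\ker P_j$ and the plane spanned by $A_i$ and $A_j$.

Let $P^\vee$ be the coweight lattice of $\g$, with basis $(\omega_i)$ dual to $(\alpha_i)$. Let $\widetilde W=W_0\ltimes P^\vee=\Omega\ltimes W$ be the extended affine Weyl group. The translation $\tr_\beta$ sends an affine root $\alpha+k\delta$ to $\alpha+(k-\alpha(\beta))\delta$. The group $\Omega$ of diagram automorphisms permutes the $Y_i$, so $T_w$ is defined for all $w\in\widetilde W$. There are commuting operators $X^\beta$, multiplicative in $\beta\in P^\vee$ and equal to $T_{\tr_\beta}$ for dominant $\beta$, such that \cite[Section 2]{Lu}
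\begin{equation}\label{bern}
T_iX^\beta=X^\beta T_i\ \text{ if }\alpha_i(\beta)=0,\qquad X^{\omega_i-h_i}=T_i^{-1}X^{\omega_i}T_i^{-1}\qquad(i\in I_0).
\end{equation}

Put $\hat T_{w\tr_\beta}=T_wX^\beta$ for $w\in W_0$. For $w\in\widetilde W$, $i\in I$ and $\pi\in\Omega$ we have the usual alcove walk rule (see \cite{G})
\begin{equation}\label{walk}
\hat T_{\pi w}=\pi\hat T_w,\qquad\hat T_{s_iw}=T_i^{\pm1}\hat T_w,
\end{equation}
where the sign is that of the finite part of $w^{-1}\alpha_i$. Indeed for $\gamma$ sufficiently dominant, $\hat T_w=T_{w\tr_\gamma}X^{-\gamma}$, and $s_iw\tr_\gamma>w\tr_\gamma$ exactly when this finite part is positive.

\begin{lem}\label{pos}
The $\ell$-weight $m$ of a vector $v$ as in Theorem \ref{nec} satisfies $P_i(X^\beta m)\geq0$ for all $i\in I_0$ and $\beta\in P^\vee$. Moreover $|P_i(X^\beta m)|$ does not depend on $\beta$.
\end{lem}

\begin{proof}
The weight $\mu$ of $v$ is dominant, so $\pm w\mu(h_i)\geq0$ with the sign of \eqref{walk}. By (L2) and induction, $S_{i_1}\cdots S_{i_r}v$ is an $\ell$-weight vector of $\ell$-weight $\hat T_wm$, where $w=s_{i_1}\cdots s_{i_r}$. By (L2) again, each $P_i(\hat T_wm)$ is $\geq0$ or $\leq0$. This extends to $w\in\widetilde W$ by \eqref{walk}. Finally translations fix $\mu$, so $|P_i(X^\beta m)|=\mu(h_i)\geq0$.
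\end{proof}

\subsection{Spectrum of the translations}
Let $E=\QQ(t)^I$. For $i\in I_0$, let $E_i\subset E^*$ be the span of the linear forms $P_iX^\beta$. A weight $\eta$ of $\g$ is an \emph{eigenweight} of a space if $\beta\mapsto t^{\eta(\beta)}$ is a joint eigenvalue of the $X^\beta$ on it. Put $s_i\cdot\eta=\eta-(\eta(h_i)-2d_i)\alpha_i$.

\begin{lem}\label{spectrum}
The spaces $E_i$ have dimension $2$ and their sum is $E^*$. For adjacent $i,j\in I_0$ there is a weight $\eta_{ij}=\eta_{ji}=a_{ij}\varpi_i+a_{ji}\varpi_j$ with the following properties.
\begin{enumerate}
\item[(i)] The eigenweights of $E_i$, with multiplicity, are $\eta_{ij}$ and $s_i\cdot\eta_{ij}$.
\item[(ii)] $a_{ij}=C_{ij}(a_{ji}-2d_j)$.
\item[(iii)] If $x\in E$ is an eigenvector of eigenweight $\eta_{ij}$, then
$$t_i(t^{-a_{ij}}-1)P_j(x)=[C_{ji}]_t(t^{2d_i-a_{ij}}-1)P_i(x).$$
\end{enumerate}
\end{lem}

\begin{proof}
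At $t=1$ the $X^\beta$ become the translations of weights. So $P_iX^\beta-P_i$ becomes a multiple of the level, non-zero for $\beta=\omega_i$. Hence $\dim E_i\geq2$ and $\sum E_i=E^*$.

Put $Z=X^{\omega_i}$ and $Z'=t_i^2X^{\omega_i-h_i}$. By \eqref{bern} and the quadratic relation, $T_i$ commutes with $Z+Z'$. It also commutes with $X^\beta$ for $\alpha_i(\beta)=0$, and in particular with $ZZ'$. As $1-T_i$ has kernel $\ker P_i$, the form $P_i$ is an eigenvector of all these operators, and they act on $E_i$ by scalars. For $X^\beta$ the scalar is a unit of $\ZZ[t^{\pm1}]$ with value $1$ at $t=1$, that is, a power of $t$. The identity $Z^2-(Z+Z')Z+ZZ'=0$ now shows that $\dim E_i=2$, and that the two eigenvalues of $Z'$ on $E_i$ are those of $Z$ in the opposite order. So if $\eta$ is one eigenweight of $E_i$, the other is $s_i\cdot\eta$.

Let $j$ be adjacent to $i$ and write $P_jZ=\chi P_j$. Applying $P_j$ to $T_iZ'=t_i^2ZT_i^{-1}$ gives
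\begin{equation}\label{edge}
P_j(Z'-t_i^2\chi)=t_i[C_{ji}]_t\,P_i(Z'-\chi).
\end{equation}
This is a non-zero element $\xi$ of $E_i\cap E_j$. The kernels of $\alpha_i$ and $\alpha_j$ generate $P^\vee$, so $\xi$ is a joint eigenvector. Its eigenweight $\eta=\eta_{ij}$ is determined by the scalars above, hence is symmetric in $i,j$. This proves (i). We have $\chi=t^{\eta(\omega_i)}$.

A node $k\in I_0\setminus\{i,j\}$ is not adjacent to one of $i,j$, say to $i$. Then $P_i$ is fixed by $T_k$ and is an eigenvector of $X^{\omega_k}$. So it is fixed by $X^{h_k}=X^{\omega_k}T_kX^{-\omega_k}T_k$, and $\eta(h_k)=0$.

By \eqref{edge}, $Z'$ acts by $t_i^2\chi$ on the line $E_j/\QQ(t)\xi$, whose eigenweight is $s_j\cdot\eta$. As $(s_j\cdot\eta)(\omega_i)=\eta(\omega_i)$, this means that $(s_j\cdot\eta)(h_i)=0$, which is (ii). Evaluating \eqref{edge} on $x$ gives (iii).
\end{proof}

\begin{lem}\label{list}
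The eigenweights of $E$ are the weights $p\lambda$ with $\lambda$ basic, and the weights $\eta_{ij}$ for which $a_{ij}a_{ji}<0$.
\end{lem}

\begin{proof}
By (ii), a simple edge has $a_{ij}+a_{ji}=2d_i$. A double or triple edge with $i$ long has $(a_{ij},a_{ji})=(6,-4)$ or $(8,-6)$ respectively. If $i$ is an end node with neighbour $j$, then $s_i\cdot\eta_{ij}=(4d_i-a_{ij})\varpi_i$.

Let $j,k$ be distinct neighbours of $i$. If $\eta_{ik}=\eta_{ij}$, then $a_{ji}=0$, so $a_{ij}=2d_i$ and $s_i\cdot\eta_{ij}=\eta_{ij}$. Thus $\eta_{ik}=s_i\cdot\eta_{ij}$ in all cases, and $a_{ij}+a_{ik}=4d_i$.

It follows that $a_{ij}=2$ at a trivalent node $i$. By the symmetry of the diagram, the same holds at the middle node of $A_{2r+1}$. We call these nodes \emph{central}. The same symmetry gives $a_{ij}=a_{ji}=1$ on the middle edge of $A_{2r}$.

Now move away from the central node, the middle edge or the multiple edge. Let $c_i$ be the coefficient of $\varpi_i$ in the outer eigenweight of $E_i$. This eigenweight is $c_i\varpi_i$ if $i$ is an end node. It is $c_i\varpi_i+(2d_i-c_i)\varpi_k$ if $k$ is the next node, and then $c_k=c_i+2d_i$. The successive values of $c_i$ are therefore
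\begin{itemize}
\item $2,4,6,\dots$ on each branch, starting at a central node,
\item $3,5,7,\dots$ on each half of $A_{2r}$,
\item $2,6,10,\dots$ on the long nodes and $8,10,12,\dots$ on the short nodes in types $B_n$, $C_n$ and $F_4$,
\item $4$ on the long node and $10$ on the short node of $G_2$.
\end{itemize}
Comparing with the table gives the result.
\end{proof}

\subsection{Consequences of positivity}
An eigenvector $x\in E$ of eigenweight $\eta$ is determined by the $P_i(x)$ with $i\in I_0$, since $\sum E_i=E^*$. Moreover $P_i(x)=0$ unless $\eta$ is an eigenweight of $E_i$.

Suppose that $\eta=p\lambda$. If $\lambda=\varpi_i$ for an end node $i$, then $\eta$ occurs only in $E_i$. If $\lambda=\varpi_i$ for a central node $i$, Lemma \ref{spectrum} (iii) gives $P_j(x)=0$ for the neighbours $j$ of $i$. If $\lambda=\varpi_i+\varpi_j$, then $a_{ij}=d_i$ and it gives $P_i(x)=P_j(x)$. In each case the eigenspace is a line, spanned by a vector $x_\lambda$ with $P_i(x_\lambda)=\lambda(h_i)$ for all $i\in I_0$.

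\begin{prop}\label{cone}
A monomial $m$ satisfying the conclusions of Lemma \ref{pos} is a sum of vectors $[a]x_\lambda$.
\end{prop}

\begin{proof}
Each coset of $q^\ZZ$ in $\CC^*$ can be treated separately. So we may assume that $m\in\ZZ[t^{\pm1}]^I$, and that the $P_i(X^\beta m)$ lie in $\NN[t^{\pm1}]$ with bounded sums of coefficients. Decompose $m=\sum m_\eta$ along the generalized eigenspaces of $E$. Fix $i\in I_0$, let $\eta,\eta'$ be the eigenweights of $E_i$, and put
$$F_k=t^{-k\eta(\omega_i)}P_i(X^{k\omega_i}m)\qquad(k\in\ZZ).$$

If $\eta\neq\eta'$, then $F_k=P_i(m_\eta)+t^{kc}P_i(m_{\eta'})$ with $c\neq0$. Expand in $\QQ((t))$ and let $kc\to+\infty$. The coefficients of $P_i(m_\eta)$ are then seen to be non-negative integers with finite sum. If $\eta=\eta'$, then $F_k=P_i(m_\eta)+kB$ with $B$ independent of $k$, and boundedness forces $B=0$. In both cases
$$P_i(m_\eta)\in\NN[t^{\pm1}],\qquad P_i(X^\beta m_\eta)=t^{\eta(\beta)}P_i(m_\eta)\quad(\beta\in P^\vee).$$
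This also holds trivially when $\eta$ is not an eigenweight of $E_i$. Hence each non-zero $m_\eta$ is an eigenvector, and $m_{p\lambda}\in\NN[t^{\pm1}]x_\lambda$.

It remains to consider $\eta=\eta_{ij}$ with $a_{ij}a_{ji}<0$. Divide the identity of Lemma \ref{spectrum} (iii) by $t-1$ and put $t=1$. Using (ii), we get $a_{ij}|P_j(m_\eta)|=a_{ji}|P_i(m_\eta)|$. So $P_i(m_\eta)=P_j(m_\eta)=0$, and $m_\eta=0$.
\end{proof}

\subsection{Description of the eigenvectors}
The next result completes the proof of Theorem \ref{nec}. For a basic weight $\lambda$ we put
$$z_j=\kappa-d_0+(\nu-1+j)p\qquad(j\in\ZZ).$$

\begin{prop}\label{orbit}
We have $x_\lambda=m_\lambda$. The profile of $t^pm_\lambda$ relative to $m_\lambda$ is $t^{z_1}$. For $w\in W_0$ and $k=w\lambda(h_0)$,
\begin{gather}
P_0(T_wm_\lambda)=\sum_{0<j\leq k}t^{z_j-d_0}-\sum_{k<j\leq0}t^{z_j+d_0},\label{Pzero}\\
T_0^{\pm1}T_wm_\lambda=t^{kp}\,T_{s_\theta w}m_\lambda\quad\text{if }\pm k\geq0.\label{Tzero}
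\end{gather}
\end{prop}

\begin{proof}
Write $x=x_\lambda$. We have $s_0w=s_\theta w\,\tr_{-w^{-1}\theta^\vee}$. So \eqref{walk} gives $T_0^\epsilon T_wx=t^{kp}T_{s_\theta w}x$, where $\epsilon=\pm1$ is the sign of $k$ if $k\neq0$. Let $g/(1-t^p)$ be the coefficient of $A_0$ when $x$ is written in the basis $(A_i)$ of $E$. The $T_i$ with $i\in I_0$ do not change this coefficient. Comparing it on both sides gives
\begin{equation}\label{Pg}
P_0(T_wx)=t_0^{-\epsilon}\,g\,\frac{1-t^{kp}}{1-t^p}.
\end{equation}
All the assertions follow once we know that $g=t^{z_1}$.

Let $i_1,\dots,i_r,0$ be a shortest path from the support of $\lambda$ to the node $0$, and take $w=s_{i_r}\cdots s_{i_1}$. Except for $\varpi_n$ in type $C_n$, the path never goes from a long node to a short one, and $d_{i_1}+\dots+d_{i_r}=\kappa$. Then
$$T_wx=x-\sum_{s=1}^rt^{d_{i_1}+\dots+d_{i_s}}A_{i_s},$$
so $k=1-\nu$ and $P_0(T_wx)-P_0(x)=t^\kappa$. By \eqref{Pg} this difference is $t^{d_0-\nu p}g$, as required.

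For $\varpi_n$ in type $C_n$ we have
\begin{equation}\label{typeC}
T_wx=x-t^2A_n-(t+t^{-1})(t^3A_{n-1}+\dots+t^{n+1}A_1)
\end{equation}
and $k=1$. The difference is now $t^n+t^{n+2}=(t^{-2}+1)g$, so $g=t^{n+2}=t^{z_1}$.
\end{proof}

\section{Extremal loop weight modules for basic monomials}

In this section $\lambda$ is a basic weight and $m=m_\lambda$. The main result is the following.

\begin{thm}\label{thmbasic}
There is a unique irreducible extremal loop weight module $L(m)$ of $\ell$-weight $m$. It is isomorphic to its shift by $q^p$.
\end{thm}

The first part contains two lemmas on profiles. In the second we construct the module, and in the third we prove that it is periodic and extremal. In the last part we compare it with $V(\lambda)$.

\subsection{Profiles}
The first lemma is proved by a reduction to rank one, in the manner of \cite{FM}.

\begin{lem}\label{bound}
Let $v$ be an $\ell$-weight vector of a locally finite module, $i$-extremal for all $i\in I$. Assume that its $\ell$-weight $m'$ satisfies $P_i(m')^+\in t^c\NN[t]$ for all $i$. Then any $\ell$-weight $m'-\sum N_iA_i$ of $\U^-v$ has $N_i\in t^{c+d_i}\NN[t]$. The coefficient of $t^{c+d_i}$ in $N_i$ is at most that of $t^c$ in $P_i(m')^+$.
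\end{lem}

\begin{proof}
Fix $i$. The space $\U^-\U_iv$ is stable under $\U_i$. So our $\ell$-weight occurs in a simple $\U_i$-subquotient of it, of highest $\ell$-weight
$$m''=m'-N_i'A_i-\sum_{j\neq i}N_jA_j.$$
By (L2) or its mirror applied to $v$, we have $t_iN_i'\geq P_i(m')-P_i(m')^+$. By (L2) applied to the subquotient, $N_i\leq N_i'+t_iP_i(m'')$. Expanding $P_i(m'')$ gives
$$0\leq t_i^{-1}N_i\leq P_i(m')^++\sum_{j\neq i}t_j[-C_{ij}]_t\cdot t_j^{-1}N_j .$$
Each $t_j[-C_{ij}]_t$ lies in $t\NN[t]$. The result follows by looking, in each coset of $q^\ZZ$, at the lowest term occurring in the $t_i^{-1}N_i$.
\end{proof}

Fix a partition $\CC^*=\Sigma^-\sqcup\Sigma^+$. A locally finite module $V$ with $\ell$-weights in $m'+\sum RA_i$ is \emph{split at $m'$} if its profiles relative to $m'$ all have coefficients $\leq0$ on $\Sigma^-$ and $\geq0$ on $\Sigma^+$. Let $\pr$ be the projection of $V$ onto $V[0]$.

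\begin{lem}\label{split}
Let $V$ be split at $m'$.
\begin{enumerate}
\item[(i)] For any $\U^v$-submodule $M$ of $V[0]$, we have $\pr(\U M)=M$.
\item[(ii)] If $V$ is irreducible and $V[0]\neq0$, then $V[0]$ is a simple $\U^v$-module. It determines $V$ among the irreducible modules split at $m'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We use induction on the number of factors $x^\pm_{i,r}$ in a product of generators. It is enough to treat $\xi^+\xi^-x$, where $x\in M$ and $\xi^\pm$ is a word in the $x^\pm_{i,r}$. If $\xi^-$ has no letter of index $0$, this vector either lies in $M$ or has zero projection.

Otherwise write $\xi^-=\xi_1x^-_{0,s}\xi_2$, where $\xi_2$ has no letter of index $0$. The support of $x_0^-$ at $\xi_2x$ is contained in $\Sigma^+$. By the Chinese remainder theorem, there is $g$ with $x_0^-[g]\xi_2x=x^-_{0,s}\xi_2x$ which vanishes to high order at the points of $\Sigma^-$ in the support of $x_0^-$ at $\xi_2\xi^+x$. Put $\xi=\xi_1x_0^-[g]\xi_2$.

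The profiles occurring in $\xi^+x$ are $\leq0$, so they vanish on $\Sigma^+$. Hence each profile occurring in $\xi\xi^+x$ has a positive coefficient on $\Sigma^+$, and $\pr(\xi\xi^+x)=0$. Therefore
$$\pr(\xi^+\xi^-x)=\pr(\xi^+\xi x)=\pr([\xi^+,\xi]x).$$
The commutator is a combination of products with fewer factors $x^\pm_{i,r}$, so this vector lies in $M$.

(ii) Simplicity follows from (i). Let $V'$ be a second such module with $V'[0]\simeq V[0]$. By (i), the graph of an isomorphism generates a proper submodule of $V\oplus V'$. It projects onto both summands, so $V\simeq V'$.
\end{proof}

\subsection{Construction of the basic modules}
Let $V$ be locally finite, let $M$ be a simple $\U^v$-submodule of $V$, and let $y$ be a lowest weight vector of $M$. We call $(V,M)$ an \emph{admissible pair} if
\begin{enumerate}
\item[(a)] $e_0y=0$,
\item[(b)] for each $\ell$-weight vector $x\in M$, of $\ell$-weight $m'$, we have $x_0^-[g]x=0$ when $g$ is divisible by $Q_{m'}=\prod_a(\zeta-aq_0)^{n_a}$. Here $P_0(m')^+=\sum n_a[a]$.
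\end{enumerate}

\begin{lem}\label{remove}
Let $(V,M)$ be admissible and let $m^y$ be the $\ell$-weight of $y$. Assume that $P_0(m^y)$ lies in $t^{c-2d_0+1}\NN[t]$ and contains the term $t^c$. Then there is an admissible pair $(V',M')$ such that the $\ell$-weights of $M'$ are those of $M$ minus $t^cY_0$.
\end{lem}

\begin{proof}
Let $V''$ be the irreducible $\ell$-lowest weight module of $\ell$-weight $-t^cY_0$. Let $y_0$ be its lowest vector and put $y_1=e_0y_0$. In $\VV=K\otimes V\otimes V''$ consider
$$\Lambda_0=\OO\otimes\big(\U^-M\otimes y_0+\U^-y\otimes y_1\big).$$

This is stable under $\U^0$. Let us check that it is stable under $\U^-$. On $y_0$ and $y_1$, the shifted eigenvalue of $\phi_0$ has its only pole at $\zeta=uq^{c-d_0}$. For $i\neq0$, the eigenvalue of $\phi_i$ is $1$ on $y_0$, and on $y_1$ it has no pole other than $uq^{c-2d_0}$. By Lemma \ref{bound}, the supports of $x_i^-$ on $\U^-y$ consist of points $q^s$ with $s>c-2d_0+d_i$. For $i=0$ the same holds on $\U^-M$, because $\U^-M\subset\U^v\U^-y$ and $\U^v$ preserves profiles. So no pole meets a support at $u=1$, which proves the stability.

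Choose a linear form $y^*$ on $V$ with $y^*(y)=1$. Let $y_0^*$ be the coefficient of $y_0$ in the $\ell$-weight decomposition of $V''$, and put $\varphi=y^*\otimes y_0^*$. For $\xi\in\U^+$ we have $\varphi(\xi(x\otimes x''))=y^*(\xi x)\,y_0^*(x'')$, since the other terms of the coproduct raise the second factor. As $\U=\U^+\U^0\U^-$, the $\OO\U$-module
$$\Lambda=\{x\in\VV\mid\varphi(\U x)\subset\OO\}$$
contains $\Lambda_0$. Put $V'=\Lambda/(u-1)\Lambda$, which is locally finite by Lemma \ref{spec}.

The class of $y\otimes y_0$ in $V'$ is non-zero, because $\varphi(y\otimes y_0)=1$. For $i\neq0$, the $x^\pm_{i,r}$ act on $M\otimes y_0$ through the first factor. So the image $M'$ of $M\otimes y_0$ is a copy of $M$ with $-t^cY_0$ added to the $\ell$-weights.

To check (a), note that $e_0(y\otimes y_0)=\psi_y(uq^{c-d_0})\,y\otimes y_1$, where $\psi_y$ is the eigenvalue \eqref{eigen} of $\phi_0$ on $y$. It vanishes at $q^{c-d_0}$, as $P_0(m^y)$ contains $t^c$ and not $t^{c-2d_0}$. So this vector lies in $(u-1)\Lambda_0$.

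To check (b), note that $x_0^-[g](x\otimes y_0)\equiv x_0^-[g\psi]x\otimes y_0$ modulo $(u-1)\Lambda_0$, where
$$\psi=q_0^{-1}\frac{\zeta-q^{c+d_0}}{\zeta-q^{c-d_0}}.$$
The denominator is invertible on the support, and $Q_{m'}$ divides $(\zeta-q^{c+d_0})Q_{m'-t^cY_0}$. So (b) for $M$ implies (b) for $M'$.
\end{proof}

We start from $V(m_+)$, where $m_+=\sum_{i\in I_0}\lambda(h_i)Y_i$. The $\U^v$-module generated by its highest vector is killed by the $x^+_{0,r}$, hence is simple. By (L2) we get an admissible pair. By \eqref{Pzero}, its lowest $\ell$-weight has
$$P_0(T_{w_0}m_+)=P_0(T_{w_0}m)-P_0(m)=\sum_{j=1}^{\nu}t^{z_j-d_0}+\sum_{j=1-\nu}^{0}t^{z_j+d_0}.$$
Apply Lemma \ref{remove} with $c=z_j+d_0$ for $j=1-\nu,\dots,0$, in this order. At each step all the remaining exponents exceed $z_j-d_0=c-2d_0$, as required. We arrive at an admissible pair $(V,M)$ in which $M$ has highest $\ell$-weight $m$.

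Let $L$ be an irreducible quotient of the cyclic module $\U M$. Then $M$ embeds in $L$, and $(L,M)$ is admissible. For $w\in W_0$, let $v_w$ span the weight space of $M$ of weight $w\lambda$. Its $\ell$-weight is $T_wm$. Put $v=v_{\mathrm{Id}}$ and $y=v_{w_0}$. By (b) and \eqref{Pzero},
\begin{equation}\label{half}
f_0v_w=0\quad\text{if }w\lambda(h_0)\leq0 .
\end{equation}

In particular $v$ and $y$ are $i$-extremal for all $i\in I$. Apply Lemma \ref{bound} to $y$. It shows that the profiles of $\U^-M\subset\U^v\U^-y$ lie in $t^{z_1}\NN[t]$, with coefficient at most $1$ on $t^{z_1}$. Its mirror, applied to $v$, shows that the profiles of $\U^+M$ lie in $-t^{z_0}\NN[t^{-1}]$. As $L=\U^+\U^-M=\U^-\U^+M$, every profile of $L$ relative to $m$ has the form $\sum_sn_st^s$ with
\begin{equation}\label{prof}
n_s\leq0\ \text{ for }s<z_1,\qquad n_{z_1}\leq1,\qquad n_s\geq0\ \text{ for }s>z_0 .
\end{equation}
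So $L$ is split at $m$ for $\Sigma^-=\{q^s\mid s\leq z_0\}$, and it is split at $t^pm$ for $\Sigma^-=\{q^s\mid s\leq z_1\}$. By Lemma \ref{split}, $L[0]=M$, and $M_1=L[t^{z_1}]$ is zero or a simple $\U^v$-module.

\subsection{Periodicity and extremality}

\begin{lem}\label{next}
The $\U^v$-module $M_1$ is simple of highest $\ell$-weight $t^pm$.
\end{lem}

\begin{proof}
Let $w\in W_0$ satisfy $w\lambda(h_0)=1$. Such an element is exhibited in each case below. Then $f_0v_w\neq0$ by integrability. By (b) and \eqref{Pzero}, $x^-_{0,r}v_w=q^{rz_1}f_0v_w$ for all $r$. So $f_0v_w$ is an $\ell$-weight vector of $M_1$, and its $\ell$-weight is $T_0T_wm=T_{s_\theta w}(t^pm)$ by \eqref{Tzero}. It therefore suffices to show that the simple module $M_1$ has highest weight $\lambda$. We distinguish three cases, which together cover the table.

\smallskip
\emph{Case 1: there is a long node $i\in I_0$ without short neighbour such that $w_0\lambda(h_i)=-1$.} This covers the simply-laced types, and all basic weights of $B_n$ and $F_4$ other than $\varpi_n$.

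Let $\U_q(\g)$ be generated by the $e_k,f_k,k_k^{\pm1}$ with $k\in I_0$. We give it the coproduct $e_k\mapsto e_k\otimes1+k_k\otimes e_k$, $f_k\mapsto f_k\otimes k_k^{-1}+1\otimes f_k$. Let $\Theta$ be its adjoint module, with root vectors $b_\gamma$. The map $f_0:M\to L$ has weight $\theta$ and commutes with the $e_k$. So it corresponds to a highest weight vector of the integrable $\U_q(\g)$-module $M^*\otimes L$. Hence there is a $\U_q(\g)$-morphism
$$F:M\otimes\Theta\to L\quad\text{with}\quad F(x\otimes b_\theta)=f_0x.$$

Let $\gamma$ be a long root. Take it to $\theta$ by simple reflections $s_{i_1},\dots,s_{i_r}$, each of which raises it. The word $s_{i_r}\cdots s_{i_1}$ is reduced. Put $w=s_{i_r}\cdots s_{i_1}w_0$, so that $w\lambda(h_0)=-w_0\lambda(\gamma^\vee)$. When $S_{i_1},\dots,S_{i_r}$ are applied in turn to $y\otimes b_\gamma$, both factors are killed at each step by the corresponding $f_{i_s}$. So we reach a non-zero multiple of $v_w\otimes b_\theta$. Going back, $F(y\otimes b_\gamma)$ is a non-zero multiple of $S_{i_1}\cdots S_{i_r}f_0v_w$, where each $S_{i_s}$ is applied to a vector killed by $e_{i_s}$.

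There are two consequences. By \eqref{half}, $F(y\otimes b_\gamma)=0$ for every negative long root $\gamma$. By (L2), $y'=F(y\otimes b_{\alpha_i})$ is an $\ell$-weight vector of $M_1$.

For $k\in I_0$ we have $f_kf_iy'=F(y\otimes f_kf_ib_{\alpha_i})$. If $k$ is long, this is a multiple of $F(y\otimes b_{-\alpha_k})=0$. If $k$ is short, it is not adjacent to $i$, so $f_kf_ib_{\alpha_i}=f_if_kb_{\alpha_i}=0$. In particular $f_i^2y'=0$. The weight of $y'$ takes the value $1$ on $h_i$, so $e_iy'=0$. Thus $f_iy'$ is an $\ell$-weight vector of weight $w_0\lambda$, killed by all the $f_k$. It is a lowest weight vector of $M_1$.

\smallskip
\emph{Case 2: $\nu=1$.} Take $w=s_\theta$, so that $w\lambda=\lambda-\theta$ and $f_0v_w$ has weight $\lambda$. We show that $e_kf_0v_w=f_0e_kv_w$ vanishes for $k\in I_0$. This is clear if $w\lambda(h_k)\geq0$. If $w\lambda(h_k)=-1$, then $k$ is adjacent to $0$ and $e_kv_w$ is a multiple of $v_{s_kw}$. As $s_kw\lambda(h_0)=0$, we conclude by \eqref{half}.

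The only other possibility is $k=1$ and $\lambda=\varpi_n$ in type $C_n$. The fundamental module $M$ is then irreducible over $\U_q(\g)$ \cite{CP2}, and the weight $w\lambda+\alpha_1$ has multiplicity one in it. So $e_1v_w$ is the middle vector of the three-dimensional module $\U_1v_{s_1w}$. The $\ell$-weight of $v_{s_1w}$ is \eqref{typeC} without the term in $A_1$. It has $P_1=t^{n-1}+t^{n+1}$ and $P_0=-t^{n+2}$. The middle $\ell$-weight is obtained by subtracting $t^{n+2}A_1$ \cite{FR}, so it has $P_0=0$. We conclude by (b).

\smallskip
\emph{Case 3: $\lambda=\varpi_2=\theta$ in type $G_2$.} Take $w$ with $w\lambda=-\alpha_2$. Here $M\simeq\Theta\oplus\CC$ over $\U_q(\g)$ \cite{CP2}, so the weight spaces of the six positive roots are lines. Their $\ell$-weights are $m=Y_2-(t^3+t^7)Y_0$ and those obtained from it by subtracting successively $t^3A_2$, $t^6A_1$, $t^4A_1$, and then either $t^2A_1$ or $t^7A_2$. They all have $P_0\leq0$, so $f_0$ kills these six lines by (b).

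The highest weight of $M_1$ is $\geq\theta$. Its highest vector is obtained from $f_0v_w$ by applying operators $x^+_{k,r}$ with $k\in I_0$. These commute with $f_0$, so the highest vector lies in $f_0M$. Its weight is therefore $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmbasic}]
The module $L$ and its shift by $q^p$ are both split at $t^pm$ for $\Sigma^-=\{q^s\mid s\leq z_1\}$. By Lemma \ref{next} and Lemma \ref{split} (ii), they are isomorphic.

It follows that the $\ell$-weight spaces $L_{j,w}$ of the monomials $t^{jp}T_wm$ ($j\in\ZZ$, $w\in W_0$) have the properties known for $j=0$. They are lines. For $i\in I_0$ they consist of $i$-extremal vectors and are permuted by $S_i$. If $k=w\lambda(h_0)\leq0$, then $f_0$ kills $L_{j,w}$. By \eqref{Tzero} and the mirror of (L2), $S_0$ then maps $L_{j,w}$ onto $L_{j+k,s_\theta w}$, and the latter is killed by $e_0$. Every line $L_{j',w'}$ with $w'\lambda(h_0)\geq0$ arises in this way. So all these lines are $0$-extremal and are permuted by $S_0$. Hence $v$ is extremal.

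Finally let $L'$ be any irreducible extremal loop weight module of $\ell$-weight $m$, with generator $v'$. The highest and lowest vectors of $\U^vv'$ each generate it, and they are $i$-extremal for all $i$. This is all that was used to prove \eqref{prof}. So $L'$ is split at $m$, and $L'[0]$ is simple of highest $\ell$-weight $m$. By Lemma \ref{split} (ii), $L'\simeq L$.
\end{proof}

\subsection{Restriction to the horizontal subalgebra}
In this part the algebras include the derivation element.

\begin{thm}\label{thmext}
The action of $\U_q(\hat\g)$ on $V(\varpi_i)$ extends to $\U_q(\g^{tor})$ if and only if $\varpi_i$ is basic and $\varpi_i(\theta^\vee)=1$. The extensions are then the shifts of $L(m_{\varpi_i})$. The nodes $i$ concerned are
\begin{gather*}
A_n:\ 1,\ n,\ \tfrac{n+1}{2}\ (n\text{ odd});\qquad B_n,\,C_n:\ 1,\ n;\qquad D_n:\ 1,\ n-1,\ n;\\
E_6:\ 1,\ 6;\qquad E_7:\ 7;\qquad F_4:\ 4;\qquad G_2:\ 1 .
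\end{gather*}
\end{thm}

\begin{proof}
We use the following facts from \cite{K2,N}. The module $V(\varpi_i)$ is irreducible and its extremal weight spaces are lines. For the grading given by the derivation, each component has the dimension of the $i$-th fundamental module of the quantum loop algebra.

Let $\lambda=\varpi_i$ be basic with $\nu=1$. By \eqref{Pzero}, the support of $x_0^-$ at $y$ is $\{q^{z_1}\}$. Now $M$ is generated from $y$ by the $x^+_{k,r}$ with $k\neq0$, and these commute with $x^-_{0,s}$. So $x^-_{0,s}M\subset L[t^{z_1}]$. In the same way $x^+_{0,s}M\subset L[-t^{z_0}]$. By periodicity and irreducibility, $L$ is the direct sum of the shifts of $M$ by $q^{jp}$, one in each degree $j\in\ZZ$. Comparing dimensions, we get $L=\U^hv\simeq V(\varpi_i)$.

Conversely, an extension of $V(\varpi_i)$ is irreducible and locally finite, and its generator is an $\ell$-weight vector. By Theorems \ref{nec} and \ref{thmbasic}, $\varpi_i$ is basic and the extension is a shift of $L=L(m_{\varpi_i})$. For dimension reasons, $t^{z_1}$ is then the only profile $N$ of $L$ with $|N|=1$. But the eigenvalue of $\phi_0$ on $y$ has a pole at $q^{z_\nu}$, so this point is in the support of $x_0^-$ at $y$. Hence $\nu=1$.
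\end{proof}

\section{Extremal loop weight modules for products of basic monomials}

We now prove the implication (iii) $\Rightarrow$ (ii), which completes the proof of Theorem \ref{main}. As for the fusion product of \cite{H1}, we specialize the $\OO$-form generated by a tensor product of generators. There is no highest weight here, so we have to show that the specialization is not zero.

\begin{thm}\label{thmprod}
For any basic weights $\lambda_1,\dots,\lambda_k$ and any $a_1,\dots,a_k\in\CC^*$, there is an irreducible extremal loop weight module of $\ell$-weight $\sum_s[a_s]m_{\lambda_s}$.
\end{thm}

Let $L_s$ be the shift of $L(m_{\lambda_s})$ by $a_s$, with extremal generator $v_s$. Put $\VV=K\otimes L_1\otimes\dots\otimes L_k$ and $v=v_1\otimes\dots\otimes v_k$.

\begin{lem}\label{tensext}
The vector $v$ is extremal.
\end{lem}

\begin{proof}
Let $x=x_1\otimes\dots\otimes x_k$, where $x_s$ is an extremal $\ell$-weight vector of weight $w\lambda_s$ for a common $w\in W$. The $\lambda_s$ are dominant, so the $w\lambda_s(h_i)$ are all $\geq0$ or all $\leq0$. Assume the first case, the second being similar. The $x_s$ are killed by all $x^+_{i,r}$, so $e_ix=0$. The vector $S_ix$ lies in the lowest weight space of $K\otimes\U_ix_1\otimes\dots\otimes\U_ix_k$, which is spanned by $S_ix_1\otimes\dots\otimes S_ix_k$. We conclude by induction.
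\end{proof}

\begin{lem}\label{gen}
All pure tensors of $\ell$-weight vectors generate the same $K\U$-submodule of $\VV$.
\end{lem}

\begin{proof}
Consider a pure tensor whose factors other than the $s$-th are $\ell$-weight vectors. The $s$-th term of $x_i^\pm$ is supported in $\CC^*u^{s-1}$. The supports of the other terms lie outside this set, and so do the zeros and poles of the function $\psi$ of Section \ref{coprod}. By the Chinese remainder theorem, for each $r$ there is $g\in K[\zeta^{\pm1}]$ such that $x_i^\pm[g]$ acts on our tensor as $x^\pm_{i,r}$ on the $s$-th factor alone. Since $L_s$ is irreducible, this factor can be replaced by any vector. We do this for one factor after another.
\end{proof}

\begin{lem}\label{lattice}
There is a pure tensor $v'$ of $\ell$-weight vectors with $Kv'\not\subset\OO\U v'$.
\end{lem}

\begin{proof}
Choose a point $b$ in each coset of $q^\ZZ$, and let $\Sigma^-$ be the set of all $bq^r$ with $r\leq0$. Fix $s$, and let $p$ and $z_j$ be the integers attached to $\lambda_s$. There is $j$ such that $a_sq^{z_j}\in\Sigma^-$ and $a_sq^{z_{j+1}}\in\Sigma^+$. By \eqref{prof} and periodicity, $L_s$ is split at $[a_s]t^{jp}m_{\lambda_s}$. Let $v_s'$ span the corresponding $\ell$-weight space, and put $v'=v_1'\otimes\dots\otimes v_k'$.

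Put each point $au^r$ on the same side of the partition as $a$. Then $\VV$ is split at the $\ell$-weight of $v'$. The difference of two points on opposite sides is a unit of $\OO$. So the polynomial $g$ in the proof of Lemma \ref{split} (i) can be chosen in $\OO[\zeta^{\pm1}]$, and that proof gives $\pr(\OO\U v')=\OO\U^vv'$. This $\OO$-module is finitely generated by Lemma \ref{spec}, so it does not contain $Kv'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmprod}]
Put $\Lambda=\OO\U v$. By Lemma \ref{gen}, $(u-1)^r\Lambda\subset\OO\U v'$ for some $r$. Suppose that $v\in(u-1)\Lambda$. Then $\Lambda=(u-1)\Lambda$, so
$$\Lambda=K\U v=K\U v'\quad\text{and}\quad\Lambda\subset\OO\U v'.$$
This contradicts Lemma \ref{lattice}.

Hence the class of $v$ in $\Lambda/(u-1)\Lambda$ is non-zero. It is an $\ell$-weight vector of $\ell$-weight $\sum_s[a_s]m_{\lambda_s}$, and it is extremal by Lemma \ref{tensext}. It generates $\Lambda/(u-1)\Lambda$, which is locally finite by Lemma \ref{spec}. Any irreducible quotient of this module has the required properties.
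\end{proof}

\section{Further possible developments}

Theorem \ref{main} decides when an irreducible extremal loop weight module of $\ell$-weight $m$ exists, but we prove uniqueness only for basic $m$. It remains to count these modules in general. We have also left aside $\g=sl_2$, whose toroidal algebra needs a separate definition.

When $\lambda(\theta^\vee)=1$, the proof of Theorem \ref{thmext} gives the $q$-character of $L(m_\lambda)$ as a sum of shifted fundamental characters. In the other cases $L(m_\lambda)$ is larger, and we have not computed its character. Its periodicity suggests that it has finite-dimensional quotients at roots of unity, as happens for the modules of \cite{M1}.

In the simply-laced types, let $\Gamma\subset SL_2(\CC)$ be the finite group attached to $\g$ by the McKay correspondence. The periods $p$ in our table are the orders of the stabilizers in $\Gamma$ of the lines of $\CC^2$, with one entry for each special orbit of lines and one for a generic line. This suggests looking for a geometric construction of $L(m_\lambda)$ from $\Gamma$-equivariant sheaves supported on these lines.

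\end{document}
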